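# EXACT LIMIT ON THE KONDO TEMPERATURE OF AN IMPURITY AND ITS POLARIZED HOST: THEORY AND APPLICATION TO Mo IN Yb METAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using spin conservation and the current algebra of conduction electrons, we prove that an impurity cluster coupled to $n$ channels has a Kondo scale no higher than a cutoff times $\exp(-2\pi^2\langle M^2\rangle/n)$. Here $M$ is the $z$ spin of the impurity together with its polarized neighbours. The bound holds for every hybridization and every spin-conserving local interaction. It is optimal in this class, and it extends to a Curie-Weiss lower bound on the susceptibility at finite temperature. For a degenerate Anderson model we also prove that ferromagnetic exchange with the host, above an explicit threshold, makes the Kondo scale exponentially small in the degeneracy. This establishes, within a model, the stabilizing mechanism suggested for interstitial Mo in Yb.

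---

A magnetic impurity in a metal loses its moment below the Kondo temperature $T_K$, which normally rises steeply with hybridization [1]. Mo in Yb is an exception. Tulapurkar et al. [2] found $T_K\approx60$ K at both the substitutional and the octahedral interstitial site, although the estimated hybridization is 2.5 times larger at the latter. Their local spin density (LSD) calculations gave a parallel polarization of the Yb atoms around the interstitial, and they suggested that this suppresses $T_K$.

Several approximate or numerical treatments support such an effect. Ferromagnetic exchange with the conduction electrons can remove the Kondo resonance [3], as numerical renormalization confirms for one orbital [4]. Weak-coupling scaling gives an exponential fall of $T_K$ when local spins lock together [5,6]. Large rigid spins have been treated by a $1/S$ expansion [7], and magnetic droplets by effective dissipative actions [8]. The calculations of Refs. [5-8] start from preformed moments, which cannot be taken for granted for a strongly hybridized 4d atom.

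Is there, then, a limit on $T_K$ that survives arbitrary hybridization and charge fluctuations? If there is, how does the host polarization enter it? In this letter we derive such a limit and show that it is attained. We then use it to prove that interatomic ferromagnetic exchange suppresses the Kondo scale. The closest exact results known to us are Shiba's zero-temperature relation between susceptibility and relaxation [9], the bound on dissipation per channel in quantum pumps [10], and the relation between impurity response and the reflection of bosonic modes [11]. We have not found an earlier bound of the present kind on $T_K$.

We set $\hbar=k_B=g\mu_B=1$ and describe the metal in the standard way [12], by $n$ spin-degenerate channels with linear dispersion and Hamiltonian $H_0\ge0$. Each channel is unfolded into a right-moving field on an antiperiodic ring of length $L$. The coordinate $x$ is distance divided by the Fermi velocity.

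The *core* consists of the interval $|x|\le a$ and any finite number of additional orbitals, such as those of Mo and its neighbours. The total spin of these orbitals is $\mathbf S$. The Hamiltonian is $H=H_0+V$, where $V$ is any bounded Hermitian operator of the core that is even in the fermions, conserves the total $z$ spin, and is invariant under spin reversal. Hybridization, crystal fields, Coulomb repulsion, Hund's coupling and interatomic exchange are thus allowed at any strength. We also allow $V$ to be a stable quadratic form in the conduction spin density of the core.

Let $s(x)$ be the $z$ spin density summed over channels, and write $s(u)=\int u(x)s(x)\,dx$. The cluster spin is

$$M=S^z+s(f),\qquad f(x)=\begin{cases}1,&|x|\le a,\\ e^{-\Lambda(|x|-a)},&|x|>a.\end{cases}\tag{1}$$

The cutoff $\Lambda>0$ is the Fermi velocity divided by the thickness of the cluster boundary, and may be chosen freely.

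For eigenstates with energies $E_i$ and thermal weights $p_i$, put $E_{ji}=E_j-E_i$ and $w_{ij}=(p_i-p_j)/E_{ji}\ge0$, with $w_{ij}=p_i/T$ for equal energies. Define $(A,B)=\sum w_{ij}A_{ij}B_{ji}$. The static and imaginary-frequency susceptibilities are

$$\chi=(M,M),\qquad \chi(i\omega)=\sum_{ij}w_{ij}|M_{ij}|^2\frac{E_{ji}^2}{E_{ji}^2+\omega^2}.$$

We take $L\to\infty$; where a limit is not known to exist, our statements apply to every limit point. Define $\kappa$, $\theta$ and $X$ by

$$\kappa=\frac n{2\pi},\qquad \chi=\frac\kappa\theta+\frac\kappa{2\Lambda},\qquad X=\frac{2\pi^2\langle M^2\rangle}{n}.\tag{2}$$

The term $\kappa/2\Lambda$ is the Pauli susceptibility of the boundary layer. The zero-temperature value of $\theta$ is our Kondo scale $T_0$. For non-interacting levels at the Fermi energy of a wide band, $T_0$ is the level width. For a Curie-Weiss form $C/(T+T_K)$ it is $\kappa T_K/C$.

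Our main result is the following. *For every such $V$, every temperature and every $\omega>0$,*

$$\chi(i\omega)\le F(\omega)\equiv\frac{\kappa\Lambda}{(\omega+\Lambda)^2}\left[\frac{\Lambda}{\omega+\theta}+\frac12\right].\tag{3}$$

*Consequently*

$$\langle M^2\rangle\le T\chi+\frac{n}{2\pi^2}\left[G\!\left(\frac{\theta+\pi T}{\Lambda}\right)+\frac12\right],\qquad G(r)=\frac{r-1-\ln r}{(1-r)^2}.\tag{4}$$

*At $T=0$, if $X>1/2$,*

$$G(T_0/\Lambda)\ge X-\tfrac12,\qquad\text{and hence}\qquad T_0\le\frac{\Lambda}{e^{X-1/2}-1}.\tag{5}$$

*At any $T$, for each $\eta<1$ with $\eta X>1/2$,*

$$\chi\ge\frac{(1-\eta)\langle M^2\rangle}{T+\Theta},\qquad \Theta=\frac{(1-\eta)X}{\pi}\,\frac{\Lambda}{e^{\eta X-1/2}-1}.\tag{6}$$

*Inequality (3) and the first inequality in (5) are optimal for every $n$.*

Hybridization enters (5) and (6) only through the equal-time quantity $\langle M^2\rangle$.

To prove these statements we use the exact commutators of chiral fermions [12],

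$$i[H_0,s(u)]=s(u'),\qquad [s(u),s(v)]=\frac{i\kappa}2\int u'v\,dx .$$

For a profile $u$ that is constant on the core, let $Q(u)=u(0)S^z+s(u)$. This operator rotates all spins in the core by the same angle, so it commutes with $V$. In the interacting system, therefore,

$$i[H,Q(u)]=Q(u'),\qquad [Q(u),Q(v)]=\frac{i\kappa}2\int u'v\,dx.\tag{7}$$

We work with smooth profiles. The resulting inequalities extend by approximation to profiles like (1), since $s(u)$ is bounded relative to $H_0^{1/2}$ with a constant controlled by $\int(u^2+u'^2)$.

Suppose that $u$ vanishes on the core and has zero integral. Then $u=z'$ for a periodic $z$ that is constant on the core. The definition of $w_{ij}$ gives $(A,i[H,Z])=i\langle[A,Z]\rangle$. Taking $A=Q(v)$ and $Z=Q(z)$, and integrating by parts, we obtain

$$(Q(v),Q(u))=\frac\kappa2\int uv\,dx.\tag{8}$$

These static responses are thus independent of $V$ and $T$.

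Now choose a profile $y$ equal to a constant $\lambda$ on the core, and split $M=P+Y$ with $P=Q(f-y)$ and $Y=Q(y)$. The Cauchy-Schwarz inequality gives

$$|P_{ij}+Y_{ij}|^2\frac{E_{ji}^2}{E_{ji}^2+\omega^2}\le|P_{ij}|^2+\frac{E_{ji}^2}{\omega^2}|Y_{ij}|^2 .$$

We sum with weights $w_{ij}$. By (7) the last term becomes $(Q(y'),Q(y'))/\omega^2$, so (8) yields

$$\chi(i\omega)\le(P,P)+\frac{\kappa}{2\omega^2}\int y'^2dx.\tag{9}$$

Write $P=(1-\lambda)M+Q(u)$, where $u=\lambda f-y$ vanishes on the core. For a decaying $y$ we can arrange $\int u=0$ by adding to $y$ a smooth bump of height $O(1/L)$, spread over the far half of the ring. This changes the quadratic integrals by amounts that vanish as $L\to\infty$. Equations (8) and (2) then give

$$(P,P)=(1-\lambda)^2\chi+\frac\kappa2\int\left[2(1-\lambda)fu+u^2\right]dx=\frac{\kappa(1-\lambda)^2}{\theta}+\frac\kappa2\int_{|x|>a}(f-y)^2dx .$$

Taking $\lambda=0$ and letting $y$ approach $f$ in mean square outside the core shows that $1/\theta\ge0$. For even $y$, in terms of $\xi=|x|-a$, inequality (9) becomes

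$$\frac{\chi(i\omega)}\kappa\le\frac{(1-\lambda)^2}{\theta}+\int_0^\infty\left[(e^{-\Lambda\xi}-y)^2+\frac{y'^2}{\omega^2}\right]d\xi,\qquad y|_{\xi=0}=\lambda.\tag{10}$$

We choose $y=c_1e^{-\Lambda\xi}+c_2e^{-\omega\xi}$ with

$$c_1=\frac{\omega^2}{\omega^2-\Lambda^2},\qquad c_2=\lambda-c_1,\qquad 1-\lambda=\frac{\Lambda\theta}{(\omega+\Lambda)(\omega+\theta)} .$$

This function obeys $y''=\omega^2(y-e^{-\Lambda\xi})$ and $y'(0)=-\omega^2(1-\lambda)/\theta$. One integration by parts reduces the right side of (10) to

$$\frac{1-\lambda}\theta+\frac{1-c_1}{2\Lambda}-\frac{c_2}{\omega+\Lambda}=\frac{F(\omega)}\kappa .$$

This proves (3), with $\omega=\Lambda$ following by continuity. The choice $\lambda=1$ gives (3) with $\theta=0$, whatever the value of $\chi$. The choices $y=0$ and $y=f$ in (9) give $\chi(i\omega)\le\min(\chi,\kappa\Lambda/2\omega^2)$ at every $L$. This justifies taking limits inside the sums and integrals below.

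We next combine (3) with a sum rule, as in the infrared-bound method for ordered magnets [13]:

$$\langle M^2\rangle=T\chi+2T\sum_{l\ge1}\chi(2\pi iTl).\tag{11}$$

Since $F$ is convex, the last term is at most $\pi^{-1}\int_{\pi T}^\infty F\,d\omega$. For any $\Omega\ge0$, the substitution $\omega=\Omega+\Lambda t$ gives

$$\frac1\pi\int_\Omega^\infty F\,d\omega\le\frac\kappa\pi\left[G\!\left(\frac{\theta+\Omega}\Lambda\right)+\frac12\right],\qquad G(r)=\int_0^\infty\frac{dt}{(1+t)^2(t+r)},\tag{12}$$

with equality at $\Omega=0$. This proves (4).

The weight $(1+t)^{-2}$ has integral one and never exceeds one, while $1/(t+r)$ decreases. Hence $G(r)\le\int_0^1dt/(t+r)=\ln(1+1/r)$. If $T_0>0$, then $T\chi\to0$ as $T\to0$ and (5) follows. If $T_0=0$ there is nothing to prove. The same argument applies when $T\to0$ is taken before $L\to\infty$, with an integral replacing the sum in (11).

For (6), put $T_\eta=\Lambda/(e^{\eta X-1/2}-1)$. If $\theta\ge T_\eta$, then (4) gives $\chi\ge(1-\eta)\langle M^2\rangle/T$. Otherwise $\chi\ge\kappa/T_\eta=(1-\eta)\langle M^2\rangle/\Theta$. Either case implies (6).

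To show optimality we use a local Stoner interaction, similar to Mattis's bosonic treatment of the Wolff model [14]. Take no extra orbitals and set $V=-\frac12U\,s(g)^2$, with $g$ smooth, even, supported in the core and of unit integral. For any prescribed $\theta>0$, choose

$$1/U=\frac\kappa2\int g^2dx+\frac{\kappa\theta}4 .$$

The Hamiltonian is stable and quadratic in the density modes, so that exactly

$$\chi(i\omega)=\Pi_{ff}+\frac{\Pi_{fg}^2}{1/U-\Pi_{gg}}.$$

Here the free response for even profiles is

$$\Pi_{uv}=\frac\kappa2\left[\int uv\,dx-\frac\omega2\iint u(x)v(x')e^{-\omega|x-x'|}dx\,dx'\right].$$

As $a\to0$,

$$\Pi_{ff}\to\frac{\kappa\Lambda}{2(\omega+\Lambda)^2},\qquad \Pi_{fg}\to\frac{\kappa\Lambda}{2(\omega+\Lambda)},\qquad \frac1U-\Pi_{gg}\to\frac{\kappa(\omega+\theta)}4 .$$

Thus $\chi(i\omega)\to F(\omega)$, and (11) gives $G(T_0/\Lambda)=X-\frac12$ in the limit. For large $X$, the highest possible Kondo scale is therefore asymptotic to $\Lambda e^{-X-1/2}$. This example has only axial spin symmetry. We leave open whether isotropic cores obey a stronger bound.

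Inequality (3) also constrains spin relaxation. Suppose that $\chi(i\omega)=\chi-\gamma\omega+o(\omega)$, so that $\gamma$ is the low-frequency slope of the absorptive susceptibility. Since $F(0)=\chi$,

$$\gamma\ge-F'(0)=\kappa\left(\frac1\theta+\frac1\Lambda\right)^2\ge\frac{2\pi\chi^2}{n}.$$

Shiba's Fermi-liquid value [9] is thus a lower limit at every temperature. A nucleus coupled to the cluster spin relaxes at a rate proportional to $T\gamma$, so this can be tested by hyperfine methods.

We now turn to the host. If $M=M_d+M_h$ is divided into impurity and host parts, $X$ contains the term $(4\pi^2/n)\langle M_dM_h\rangle$. A parallel polarization lowers the ceiling (5) exponentially, and an antiparallel one raises it. Does ferromagnetic exchange really produce this suppression when the channels attached to the host atoms are counted too?

Consider $N$ identical cells, each with an impurity orbital $d$ and a host orbital $h$ at the Fermi energy. Every orbital has its own channel, so $n=2N$. Orbital $\alpha=d,h$ of cell $i$ is hybridized through

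$$\sqrt{2\Gamma_\alpha}\sum_\sigma c^\dagger_{i\alpha\sigma}\,\frac1{2a}\int_{-a}^a\psi_{i\alpha\sigma}(x)\,dx+\text{h.c.},$$

which gives it a width $\Gamma_\alpha$. The total spins of the two sets of orbitals interact through

$$H_{\rm ex}=-\frac1N\left(I\,\mathbf S_d^2+2J\,\mathbf S_d\cdot\mathbf S_h\right),\qquad I,J\ge0,$$

where $I$ is Hund's coupling and $J$ is the interatomic exchange. Assume that

$$I+\frac{J^2}{\pi\Gamma_h}>\pi\Gamma_d .\tag{13}$$

The mean-field equations of Anderson's type [15] are

$$\Gamma_d\tan\pi m_d=Im_d+Jm_h,\qquad \Gamma_h\tan\pi m_h=Jm_d .\tag{14}$$

Eliminating $m_h$ expresses $m_d$ as a fixed point of a bounded, increasing, strictly concave function, whose slope at zero exceeds one by (13). There is therefore exactly one solution with $0<m_d<\frac12$ and $0\le m_h<\frac12$. The total moment $\mu=m_d+m_h$ increases with $J$.

Our second result concerns the exact ground state. *Let $\chi_d$ be the susceptibility of $S_d^z$ alone, and set $\Lambda=1/a$. For each $0<\delta<\pi^2\mu^2/3$ there are $a_0$ and $N_0$ such that, for $a<a_0$, $N>N_0$ and $L\to\infty$,*

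$$\max\left(T_0,\frac1{\chi_d}\right)\le\Lambda\exp\left[-N\left(\frac{\pi^2}{3}(m_d+m_h)^2-\delta\right)\right].\tag{15}$$

For comparison, $I=J=0$ gives $\chi_d=N/2\pi\Gamma_d$ in a wide band. Even with $I=0$, an exchange $J>\pi\sqrt{\Gamma_d\Gamma_h}$ changes this linear growth in $N$ into exponential growth. No smallness of $\Gamma_\alpha$ relative to the interactions is assumed beyond (13).

The proof has three steps. Averages refer to the equal mixture of ground states, which is invariant under spin rotations and permutations of cells. The symbol $o(1)$ refers to $N\to\infty$ and $a\to0$, after $L\to\infty$.

First we determine the equal-time spin correlations of the orbitals. That mean-field theory gives these exactly at large $N$ is a known principle [16]. We give a direct argument that is uniform in $L$.

Let $h_i$ be the quadratic Hamiltonian of cell $i$, including its channels, with its ground energy subtracted. Let $t_i^\nu$, $\nu=1,\dots,6$, be the spin components of its two orbitals. Let $\varepsilon(b)$ be the ground energy of $h_i-b\cdot t_i$. As $L\to\infty$ and $a\to0$, this concave function tends, uniformly on bounded sets, to the resonant-level result [15], for which

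$$-\frac{\partial\varepsilon}{\partial|\mathbf b_\alpha|}=\frac1\pi\arctan\frac{|\mathbf b_\alpha|}{2\Gamma_\alpha}.$$

For $\zeta=(\boldsymbol\zeta_d,\boldsymbol\zeta_h)$ in the cube $|\zeta^\nu|\le\frac12$, and with $b_0=2(I+J)$, define

$$W(\zeta)=\max_{|\mathbf b_\alpha|\le b_0}[\varepsilon(b)+b\cdot\zeta],\qquad q(\zeta)=I\boldsymbol\zeta_d^2+2J\boldsymbol\zeta_d\cdot\boldsymbol\zeta_h,\qquad e=W-q.$$

Consider the limiting function $e$. Where the restriction on $\mathbf b_\alpha$ is active, $e$ increases with $|\boldsymbol\zeta_\alpha|$, because $b_0>|\nabla_\alpha q|$. Elsewhere

$$W=-\sum_\alpha\frac{2\Gamma_\alpha}\pi\ln\cos\pi|\boldsymbol\zeta_\alpha| .$$

By (13) the origin is not a minimum. The minima are therefore $\boldsymbol\zeta_\alpha=m_\alpha\hat{\mathbf n}$, with $m_\alpha$ from (14) and $\hat{\mathbf n}$ any unit vector. A product of cell ground states in the corresponding mean field shows that the total ground energy obeys $E/N\le e_{\min}+o(1)$.

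For a lower bound, choose seven disjoint groups of $k=\lfloor N/7\rfloor$ cells. Let $\hat\zeta^\nu$ be the mean of $t_i^\nu$ over group $\nu$, and let $\bar t$ be the mean of $t_i$ over the seventh group. The six operators $\hat\zeta^\nu$ commute with one another and with all observables of the seventh group. If $b(\zeta)$ is a maximizer in the definition of $W$, each cell of that group satisfies

$$h_i\ge\varepsilon(b(\hat\zeta))+b(\hat\zeta)\cdot t_i=W(\hat\zeta)+b(\hat\zeta)\cdot(t_i-\hat\zeta).$$

Permutation symmetry gives

$$\langle(\bar t^\nu-\hat\zeta^\nu)^2\rangle=\frac2k\left[\langle(t_1^\nu)^2\rangle-\langle t_1^\nu t_2^\nu\rangle\right]\le\frac1k .$$

Averaging over the seventh group, we find $\langle h_i\rangle\ge\langle W(\hat\zeta)\rangle-6b_0/\sqrt k$, and by symmetry this holds for every cell. The second moments of $\hat\zeta$ and those of $N^{-1}\sum_it_i$ both equal $\langle t_1^\nu t_2^\rho\rangle+O(1/N)$. Hence

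$$E/N\ge\langle e(\hat\zeta)\rangle-O(N^{-1/2}).$$

The two energy bounds force the distribution of $\hat\zeta$ to concentrate on the minima of $e$. With rotational invariance this yields

$$\langle S^z_\alpha S^z_\beta\rangle=N^2\left[m_\alpha m_\beta/3+o(1)\right].\tag{16}$$

Second, we show that the conduction electrons included in $M$ cannot cancel this spin. The product of the Fermi sea and a ground state of $H_{\rm ex}$ has zero hybridization energy. Comparison with this state bounds $\langle H_0\rangle$ by the norm of the hybridization. That operator has $4N$ terms, so

$$\langle H_0\rangle\le4N\sqrt{\Gamma/a},\qquad \Gamma=\max(\Gamma_d,\Gamma_h).$$

In terms of the spin-density bosons $\beta_p$, the total conduction spin $s_0$ and the Fourier transform $f_p$, one has [12]

$$H_0\ge\sum_{p>0}p\,\beta_p^\dagger\beta_p+\frac{s_0^2}{\kappa L},\qquad s(f)=R+R^\dagger,\qquad R=\sum_{p>0}\sqrt{\frac{\kappa p}{2L}}\,f_p\beta_p+\frac{f_0s_0}{2L}.$$

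The Cauchy-Schwarz inequality gives $\langle R^\dagger R\rangle\le(\kappa/4)\langle H_0\rangle\int f^2$. For $\Lambda a=1$ we have $\int f^2\le3a$, and $[R,R^\dagger]$ is a number of order $N$, uniformly in $a$. Therefore

$$\langle s(f)^2\rangle\le4\langle R^\dagger R\rangle+2[R,R^\dagger]\le\frac{12}\pi N^2\sqrt{\Gamma a}+O(N)=o(N^2).\tag{17}$$

Equations (16) and (17) give $X=N[\pi^2\mu^2/3+o(1)]$. The bound on $T_0$ in (15) now follows from (5).

Third, we pass to the impurity spin itself. For Hermitian $A$ define the seminorm

$$\|A\|_\Omega^2=\sum_{ij}p_i|A_{ij}|^2\,\frac2\pi\arctan\frac\Omega{E_{ji}},$$

where $i$ runs over the ground states. This quantity is at most $\langle A^2\rangle$, and also at most $\Omega(A,A)/\pi$. From (3) and (12) with $\theta=0$,

$$\langle M^2\rangle-\|M\|_\Omega^2=\frac1\pi\int_\Omega^\infty\chi(i\omega)\,d\omega\le\frac N{\pi^2}\left[\ln\left(1+\frac\Lambda\Omega\right)+\frac12\right].$$

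Let $\Omega$ be the right side of (15). Then $\|M\|_\Omega^2\ge N^2[\delta/\pi^2-o(1)]$. By (16) and (17), the operator $S_d^z-(m_d/\mu)M$ has mean square $o(N^2)$. The triangle inequality gives

$$\|S_d^z\|_\Omega\ge N\left[\frac{m_d\sqrt\delta}{\pi\mu}-o(1)\right].$$

Thus $\chi_d\ge\pi\|S_d^z\|_\Omega^2/\Omega\ge1/\Omega$ for large $N$ and small $a$. This completes the proof of (15).

What do these results suggest for Mo in Yb? Table I combines the Mo moments calculated in Ref. [2] with those induced on the first Yb shell. That shell has twelve atoms at the substitutional site and six at the interstitial site. For illustration we put $\langle M^2\rangle=S(S+1)/3$, with $2S$ the moment in $\mu_B$, and take $n=5$.

The antiparallel shell at the substitutional site raises the ceiling slightly. The parallel shell at the interstitial site lowers it by a factor of about 8 for 5% lattice relaxation, and about 100 for 17%. For the larger relaxation the two sites have nearly equal cluster moments, $3.40$ and $3.51\,\mu_B$, although their Mo moments differ by a factor of two. Both ceilings are then near $10^{-3}\Lambda$, or some tens of kelvin for $\Lambda$ of a few eV. This is in line with the equal and low $T_K$ values observed. For 5% relaxation the ceiling is too high to account for the measurement.

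Unlike Eqs. (3)-(6) and (15), these numbers are estimates. An LSD moment is not an equal-time correlation. Interactions on the Yb shell can bring in more channels, which reduces $X$ as $1/n$, and spin-orbit coupling is omitted. The measured hyperfine response tracks $\chi$ only if the Mo spin follows the cluster spin. The bounds are also one-sided: they guarantee stability, but they do not fix $T_K$ or prove that an antiparallel polarization raises it.

To conclude, spin conservation limits how quickly a metal can quench a local moment. Apart from a constant boundary term, each channel can remove at most $1/2\pi^2$ of $\langle M^2\rangle$ per factor of $e$ in energy, whatever the hybridization and local interactions. This gives an optimal ceiling on the Kondo scale and a Curie-Weiss lower bound on the susceptibility. The spin that enters includes the host polarization, and in a degenerate Anderson model ferromagnetic exchange with the host provably makes the Kondo scale exponentially small.

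**TABLE I.** Moments in $\mu_B$, taken from the LMTO results of Ref. [2], with the estimated exponent $X$ for $n=5$ and the ceiling obtained from $G(T_0/\Lambda)=X-\frac12$.

| | Substitutional | Interstitial (5%) | Interstitial (17%) |
|---|---|---|---|
| Mo moment | 3.56 | 1.12 | 1.77 |
| First Yb shell | −0.16 | +0.72 | +1.74 |
| Cluster moment | 3.40 | 1.84 | 3.51 |
| $X$, Mo alone | 6.51 | 1.15 | 2.20 |
| $X$, cluster | 6.05 | 2.32 | 6.36 |
| Ceiling on $T_0/\Lambda$, Mo alone | $0.9\times10^{-3}$ | 0.67 | 0.11 |
| Ceiling on $T_0/\Lambda$, cluster | $1.5\times10^{-3}$ | 0.088 | $1.1\times10^{-3}$ |

---

[1] A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge University Press, 1993).

[2] A. A. Tulapurkar, S. N. Mishra, R. G. Pillay, H. G. Salunke, G. P. Das and S. Cottenier, arXiv:cond-mat/0005091 (2000).

[3] R. Freytag and J. Keller, Z. Phys. B **85**, 87 (1991).

[4] P. Gentile, L. De Leo, M. Fabrizio and E. Tosatti, arXiv:0902.0254 (2009).

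[5] J. R. Schrieffer, J. Appl. Phys. **38**, 1143 (1967); C. Jayaprakash, H. R. Krishnamurthy and J. W. Wilkins, Phys. Rev. Lett. **47**, 737 (1981).

[6] A. H. Nevidomskyy and P. Coleman, Phys. Rev. Lett. **103**, 147205 (2009). These authors also propose applying their scaling result to ferromagnetically coupled clusters.

[7] A. Krishnan and M. A. Metlitski, arXiv:2408.12650 (2024).

[8] A. I. Larkin and V. I. Mel'nikov, Sov. Phys. JETP **34**, 656 (1972); A. J. Millis, D. K. Morr and J. Schmalian, Phys. Rev. Lett. **87**, 167202 (2001); Y. L. Loh, V. Tripathi and M. Turlakov, arXiv:cond-mat/0405618 (2004).

[9] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975).

[10] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, Phys. Rev. Lett. **87**, 236601 (2001).

[11] M. Goldstein, M. H. Devoret, M. Houzet and L. I. Glazman, Phys. Rev. Lett. **110**, 017002 (2013). For the related quantum RC circuit see C. Mora and K. Le Hur, Nature Phys. **6**, 697 (2010).

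[12] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); I. Affleck, Acta Phys. Polon. B **26**, 1869 (1995).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[14] D. C. Mattis, Ann. Phys. (N.Y.) **89**, 45 (1975).

[15] P. W. Anderson, Phys. Rev. **124**, 41 (1961).

[16] M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21**, 355 (1980). Conditioning on a subset of the cells is a standard device in proofs of quantum de Finetti theorems.
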